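# The sharp step-size threshold for convergence of the subgradient method on tame functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be locally Lipschitz and semialgebraic, or more generally definable in a polynomially bounded o-minimal structure. We prove that every bounded subgradient sequence with nonincreasing, square-summable steps converges. Square summability is also necessary. With bounded martingale noise, $\sum\varepsilon_k^2\log k<\infty$ gives almost sure convergence, and the logarithm cannot be removed. With steps $k^{-1/2}$ and no noise, the values converge at the rate $O(k^{-1/2})$ for every such $f$. The main tool is a construction of $C^{1,1}$ functions whose gradients are tangent to a Lipschitz stratification.

## 1. Introduction

We study the iteration
$$x_{k+1}=x_k-\varepsilon_k(v_k+\xi_k),\qquad v_k\in D(x_k),\qquad \varepsilon_k>0,\quad \sum_k\varepsilon_k=\infty. \tag{1}$$

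**The objective.** We call $f:\mathbb R^n\to\mathbb R$ *tame* if it is locally Lipschitz and its restriction to each ball is definable in a fixed polynomially bounded o-minimal expansion of the real field. This includes all locally Lipschitz semialgebraic or subanalytic functions.

**The oracle.** The map $D$ is the Clarke subdifferential of $f$. More generally, it may be any locally bounded map with nonempty values and closed graph that satisfies the *projection formula*: each closed ball has a finite partition into definable $C^1$ manifolds $S$ on which $f$ is $C^1$, with
$$v\cdot\tau=d(f|_S)_x(\tau)\qquad(x\in S,\ v\in D(x),\ \tau\in T_xS).$$
This formula holds for the Clarke subdifferential [2] and for definable conservative fields, which model backpropagation [3]. A point $x$ is *critical* if $0\in\operatorname{conv}D(x)$.

**The noise.** For a filtration $(\mathcal F_k)$, the vectors $x_k,v_k$ are $\mathcal F_k$-measurable, $\xi_k$ is $\mathcal F_{k+1}$-measurable, and $\mathbb E[\xi_k|\mathcal F_k]=0$. The noise is *bounded* if $|\xi_k|\le b(x_k)$ for a locally bounded function $b$. It has *moments of order* $\nu\ge2$ if $\mathbb E[|\xi_k|^\nu|\mathcal F_k]\le b(x_k)^\nu$.

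### Previous results

Davis, Drusvyatskiy, Kakade and Lee [6], building on [1], showed that along bounded sequences the values converge and all limit points are critical. Bolte, Pauwels and Ríos-Zertuche [4] showed that the oscillations compensate locally and that the drift along the limit set becomes arbitrarily slow. This leaves the basic question of whether the iterates converge. Whitney stratifiability and the Kurdyka–Łojasiewicz inequality are not enough [14].

The best previous answer is due to Lai and Song [11], who brought Lipschitz stratifications into the subject. They proved convergence for tame $f$, without noise, for decreasing steps of order $1/k$. Their error terms involve $\sum\varepsilon_k^{1+\beta}$, with $\beta>0$ depending on $f$.

Chzhen and Schechtman [5] gave another proof for steps $1/k$. They also obtained a finite-time rate $k^{-2/(3R+8)}$ for an averaged stationarity measure, where $R\le n$ depends on a stratification.

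With noise and non-isolated critical points, I know of no general convergence theorem for nonsmooth tame functions. Even for smooth Łojasiewicz functions, the results of Tadić [16] and Dereich–Kassing [7] for steps $k^{-\alpha}$ require $\alpha>3/4$ and $\alpha>2/3$, respectively.

### New results

**Theorem 1 (no noise).** *Let $\xi_k=0$, and let $\varepsilon_k$ be nonincreasing and tend to $0$.*

* *(a) If $\sum\varepsilon_k^2<\infty$, then for every tame $f$, every bounded sequence (1) converges to a critical point.*
* *(b) If $\sum\varepsilon_k^2=\infty$, then $f(s,y,z)=(2+s)|y|+(2-s)|z|$ has a bounded Clarke subgradient sequence that does not converge.*

**Theorem 2 (noise).** *Let $f$ be tame. Almost surely on the event that $(x_k)$ is bounded, it converges to a critical point in each of these cases:*

* *(a) the noise is bounded, $\varepsilon_k$ is nonincreasing, and $\sum\varepsilon_k^2\log k<\infty$;*
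* *(b) the noise has moments of order $\nu$, and $\varepsilon_k\asymp k^{-\alpha}$ with $\frac12+\frac1{2\nu}<\alpha\le1$.*

*On the other hand:*

* *(c) For $\varepsilon_k=1/(\sqrt k\log k)$, $k\ge k_0$, there are a locally Lipschitz semialgebraic function on $\mathbb R^3$ and a bounded noise for which, with positive probability, $(x_k)$ is bounded and does not converge.*

Thus the Robbins–Monro conditions alone do not imply convergence, and $\log k$ in (a) cannot be replaced by $(\log k)^a$ with $a<1$.

The positive statements follow from one quantitative theorem. Put $t_k=\sum_{i<k}\varepsilon_i$ and $m(k)=\max\{m:t_m\le t_k/2\}$.

**Theorem 3.** *Let $f$ be tame. Let $\delta_k$ be a deterministic nonincreasing sequence tending to $0$, and assume one of the following:*

* *(D) $\xi_k=0$ and $\delta_k\ge\varepsilon_k$;*
* *(B) the noise is bounded and $\delta_k\ge\varepsilon_k\log k+k^{-2}$;*
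* *(M) the noise has moments of order $\nu$, $\delta_k\ge k^{-2}$, and $\sum(\varepsilon_k\log k/\delta_k)^\nu<\infty$.*

*Almost surely on the event that $(x_k)$ is bounded, there are $f_*\in\mathbb R$ and $\beta>0$ such that*
$$|f(x_k)-f_*|=O\big(\delta_{m(k)}+t_k^{-1-\beta}\big). \tag{2}$$
*If also $\sum\varepsilon_k\delta_k<\infty$, then $x_k$ converges to a critical point.*

In particular, for $\varepsilon_k\asymp k^{-1/2}$, the last iterate satisfies
$$|f(x_k)-f_*|=O(k^{-1/2})\ \text{ without noise},\qquad O(k^{-1/2}\log k)\ \text{ with bounded noise}.$$
The exponent depends neither on the dimension nor on $f$, and it is optimal already for $f(x)=|x|$. These rates are asymptotic, and their constants are not effective.

**Outline.** For every $\rho>0$ we construct a $C^{1,1}$ map $\Phi$, within $O(\rho)$ of the identity, with $|D\Phi(x)v|\le C|f(x)-f_*|/\rho$ for all $v\in D(x)$. This reduces convergence to $\sum\varepsilon_k|f(x_k)-f_*|<\infty$, which follows from (2). The main step towards (2) is to show that a trajectory with errors of size $\delta$ cannot climb from level $f_*+r/2$ to level $f_*+r$ when $r\gg\delta$.

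## 2. Gradients tangent to a stratification

In Sections 2–4 we fix a closed ball $K$ and a number $L\ge1$ bounding both $D$ and the Lipschitz constant of $f$ on $K$. Constants $C$ depend only on $f,D,K$ and may change from line to line.

We use definable choice, cell decomposition with its uniform bounds in families, and the Łojasiewicz inequality [8]. We also use three published results. A vector field is called *tangent* if at each point it is tangent to the stratum through that point.

**(F1) Lipschitz stratifications** (Mostowski's notion; existence in [12], extension property in [13, Proposition 1.5]). A compact definable set $Z$ has a finite definable $C^1$ stratification, compatible with any finitely many given definable subsets, with the following property. Let $Z^j$ be the closed set formed by the strata of dimension at most $j$, and suppose $Z^0\neq\emptyset$. If $Z^{j-1}\subset Y\subset Z^j$, every tangent $\Lambda$-Lipschitz field on $Y$ extends to a tangent $C\Lambda$-Lipschitz field on $Z$.

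**(F2) Quasi-convex decomposition** [10]. A bounded definable set is a finite union of definable pieces such that any two points $p,q$ of a piece are joined within it by a piecewise $C^1$ path of length at most $C|p-q|$.

**(F3) Whitney's extension theorem** ([15, Chapter VI], for the jet $(0,w)$). Let $E\subset\mathbb R^m$, $\rho>0$, and let $w:E\to\mathbb R^m$ satisfy
$$|w|\le1,\qquad |w(p)-w(q)|\le|p-q|/\rho,\qquad |w(p)\cdot(q-p)|\le|p-q|^2/\rho.$$
Then there is $R\in C^1(\mathbb R^m)$ with $\nabla R=w$ on $E$, $|R|\le C_m\rho$, $|\nabla R|\le C_m$ and $\operatorname{Lip}\nabla R\le C_m/\rho$.

### One stratified set for all levels

Write points of $\mathbb R^{n+2}$ as $(h,u)$, with $h=(x,z)\in\mathbb R^n\times\mathbb R$. We identify $x\in\mathbb R^n$ with $(x,0)\in\mathbb R^{n+1}$. Set
$$X=\{(x,z,u):x\in K,\ u\le0,\ z\in\{0,\,f(x)-e^u\}\},\qquad \Psi(h,u)=e^u(h,1).$$
The set $\Psi(X)\cup\{0\}$ is compact, definable and of dimension $n+1$. Stratify it by (F1), compatibly with $\{0\}$ and with the images of $X\cap\{z=0\}$ and of the sets $X\cap\{x\in S,\ z=f(x)-e^u\}$. Here $S$ runs over the manifolds of the projection formula. Cut each stratum into pieces by (F2), and pull everything back by $\Psi$.

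We obtain closed sets $\emptyset=X^{-1}\subset X^0\subset\dots\subset X^{n+1}=X$. Let $T_p$ be the tangent space of the stratum through $p$, let $P_p$ be the orthogonal projection onto it, and let $P_p^\perp=I-P_p$. Put
$$d_j(p)=\min\{1,\operatorname{dist}(p,X^j)\},\qquad \|\Xi\|=\sup|\Xi|+\operatorname{Lip}\Xi,$$
with $d_j=1$ if $X^j$ is empty.

**Lemma 4.**

*(a) If $X^{j-1}\subset Y\subset X^j$, a tangent field $\Xi$ on $Y$ extends to a tangent field on $X$ of norm at most $C\|\Xi\|$.*

*(b) For $p,q\in X^j\setminus X^{j-1}$, we have $|P_p-P_q|\le C|p-q|/d_{j-1}(p)$.*

*(c) If these points lie in the same piece, then $|P_p^\perp(q-p)|\le C|p-q|^2/d_{j-1}(p)$.*

*(d) Let $\Xi=(\Xi_x,\Xi_z,\Xi_u)$ be tangent on $X$. For $p=(x,0,u)\in X$ and $v\in D(x)$,*
$$|\Xi_x(p)\cdot v-e^u\,\Xi_u(p)|\le C\|\Xi\|\,|f(x)-e^u|.$$

*Proof.* (a) Since $h$ is bounded on $X$,
$$|\Psi(p)|\asymp e^{u(p)},\qquad |\Psi(p)-\Psi(q)|\asymp e^{\max(u(p),u(q))}\min\{1,|p-q|\}.$$
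The matrix $e^{-u}D\Psi$ and its inverse are bounded and Lipschitz on $X$. Hence $\|\Xi\|$ is comparable to the Lipschitz constant of the pushed-forward field, extended by $0$ at the origin. Apply (F1).

(b) Given a unit vector $\tau\in T_p$, extend the field equal to $\tau$ at $p$ and to $0$ on $X^{j-1}$. This gives $|P_q^\perp\tau|\le C|p-q|/d_{j-1}(p)$. Since $T_p$ and $T_q$ have equal dimension, (b) follows.

(c) This is trivial unless $|p-q|$ is smaller than a fixed constant. In that case the path from (F2) pulls back to a path in the stratum of length at most $C|p-q|$. Integrate (b) along it.

(d) Let $q=(x,f(x)-e^u,u)$. Compatibility and the projection formula give $\Xi_z(p)=0$ and $\Xi_z(q)=\Xi_x(q)\cdot v-e^u\Xi_u(q)$. Now use $|p-q|=|f(x)-e^u|$. ∎

Let $\mathcal A$ be the vector space of functions $F\in C^1(\mathbb R^{n+2})$ such that $\|\nabla F\|<\infty$ and $\nabla F$ is tangent on $X$. The next result shows that $\mathcal A$ is large. A qualitative $C^1$ approximation theorem of this kind, for Whitney stratifications, is due to Drusvyatskiy and Larsson [9].

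**Theorem 5.** *Let $0<\rho\le1$ and $X^{j-1}\subset Y\subset X^j$. Suppose $|\nabla F|\le1$, $\operatorname{Lip}\nabla F\le1/\rho$, and $\nabla F$ is tangent on $Y$. Then there is $\tilde F\in\mathcal A$ with $\nabla\tilde F=\nabla F$ on $Y$ and*
$$|\tilde F-F|\le C\rho,\qquad|\nabla\tilde F|\le C,\qquad\operatorname{Lip}\nabla\tilde F\le C/\rho.$$

*Proof.* We correct $F$ on one piece at a time, in order of increasing dimension. There are finitely many pieces, so it suffices to pass from $Y$ to $Y\cup Z$, where $Z$ is a piece of $X^j\setminus X^{j-1}$, at the cost of a constant factor.

Put $w(p)=P_p^\perp\nabla F(p)$ on $X^j$. Then $|w|\le1$, and $w=0$ on $Y$. By Lemma 4(a), extend $\nabla F|_{X^{j-1}}$ to a tangent field $\Xi$, and set $\zeta=\nabla F-\Xi$. Then
$$w=P^\perp\zeta,\qquad\|\zeta\|\le C/\rho,\qquad |w|\le|\zeta|\le Cd_{j-1}/\rho. \tag{3}$$
For $p,q\in X^j\setminus X^{j-1}$, Lemma 4(b) gives
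$$|w(p)-w(q)|\le|P_p-P_q|\,|\zeta(p)|+|\zeta(p)-\zeta(q)|\le C|p-q|/\rho.$$
If $q\in X^{j-1}$, the same bound follows from (3). Thus $w$ is $C/\rho$-Lipschitz on $X^j$.

We claim that $|w(p)\cdot(q-p)|\le C|p-q|^2/\rho$ on $Y\cup Z$. If either point lies in $Y$, this follows from the Lipschitz bound and $w|_Y=0$. If both lie in $Z$, it follows from (3) and Lemma 4(c), because $w(p)\perp T_p$.

Apply (F3) to $w/C$ to obtain $R$ with $\nabla R=w$ on $Y\cup Z$, and replace $F$ by $F-R$. ∎

**Corollary 6.** *(a) For $y\in X^j\setminus X^{j-1}$ and $\tau\in T_y$, there is $F\in\mathcal A$ with $\nabla F(y)=\tau$ and $\|\nabla F\|\le C|\tau|/d_{j-1}(y)$.*

*(b) There is $C_1\ge1$ with the following property. For $0<\rho\le1$ and $0\le c\le1$, there is a map $\Phi=\Phi^{\rho,c}:\mathbb R^n\to\mathbb R^n$ with $|\Phi-\mathrm{id}|\le C_1\rho$, $|D\Phi|\le C_1$, $\operatorname{Lip}D\Phi\le C_1/\rho$, and*
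$$|D\Phi(x)v|\le C_1\big(c+|f(x)-c|/\rho\big)\qquad(x\in K,\ v\in D(x)).$$

*Proof.* (a) Take $\rho=d_{j-1}(y)$ and $Y=X^{j-1}\cup\{y\}$. Apply Theorem 5, after scaling, to $p\mapsto\tau\cdot(p-y)\,\chi(|p-y|/\rho)$. Here $\chi$ is a fixed smooth function equal to $1$ near $0$ and to $0$ on $[1/2,\infty)$.

(b) Apply Theorem 5 with $j=0$ and $Y=\emptyset$ to the $i$-th coordinate function, obtaining $\tilde F_i$. For $c>0$, set $\Phi_i(x)=\tilde F_i(x,0,\log c)$ and use Lemma 4(d). For $c=0$, take a locally $C^1$ subsequential limit as $c\downarrow0$, by Arzelà–Ascoli. ∎

## 3. How the strata move with the level

Let $\mathbf e$ be the unit vector in the $u$ direction. For $y=(h,u)\in X$, put
$$r(y)=e^u,\qquad\ell(y)=|P_y^\perp\mathbf e|.$$
When $\ell=\ell(y)>0$, define $g=g(y)\in\mathbb R^{n+1}$ by $P_y\mathbf e=(\ell^2g,\,1-\ell^2)$. From $|P_y\mathbf e-\mathbf e|=\ell$ and $\mathbf e\cdot\tau=P_y\mathbf e\cdot\tau$ for $\tau\in T_y$, we get
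$$|g|\le1/\ell,\qquad\tau_u=g\cdot\tau_h\quad\text{for }(\tau_h,\tau_u)\in T_y. \tag{4}$$
In the coordinates $(h,r)$, the set $X$, its strata, $\ell$ and $g$ are all definable.

There is $\gamma\in(0,1)$ such that
$$\ell(y)^2\le r(y)^\gamma\quad\text{whenever $r(y)$ is small}. \tag{5}$$
Indeed, choose definably a point $(h(r),\log r)\in X$ at which $\ell$ is at least half its supremum on level $r$. For small $r$ this curve is $C^1$ and lies in one stratum, so $\ell\le r|h'(r)|$ along it. This tends to $0$ because $h$ is bounded and definable. The Łojasiewicz inequality gives (5).

We use two definitions, for $A\ge1$.

* A point $y\in X$ is *$A$-regular* if $\ell(y)>0$ and some $F\in\mathcal A$ satisfies $\|\nabla F\|\le A$ and $\nabla F(y)=P_y\mathbf e$.
* A point $p\in X$ is *$(j,A)$-good* if some $F\in\mathcal A$ satisfies $\|\nabla F\|\le A$ and $|\nabla F(p)-\mathbf e|\le A\,d_{j-1}(p)$.

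For $x\in K$ with $0<f(x)\le1$, write $p(x)=(x,0,\log f(x))$. This point is $(0,1)$-good, with $F=0$. It is never $(n+2,A)$-good, because $\nabla F(p(x))=\mathbf e$ would contradict Lemma 4(d).

**Lemma 7.** *There is $C_0\ge2$ with the following property. If $p$ is $(j,A)$-good, $j\le n+1$ and $\eta>0$, then either $p$ is $(j+1,C_0A+1/\eta)$-good, or there is a $C_0A$-regular point $y$ with $|p-y|<\eta\,\ell(y)$.*

*Proof.* Let $F$ witness that $p$ is good. If $d_j(p)\ge d_{j-1}(p)/2$, then $p$ is $(j+1,2A)$-good.

Otherwise, let $y$ be a point of $X^j$ nearest to $p$. Then $d_{j-1}(y)\ge d_{j-1}(p)/2>0$. The vector $\tau=P_y(\mathbf e-\nabla F(y))$ has length at most $3A\,d_{j-1}(y)$. Adding to $F$ the function from Corollary 6(a), we obtain $F_1\in\mathcal A$ with $\nabla F_1(y)=P_y\mathbf e$ and $\|\nabla F_1\|\le C_0A$.

If $|p-y|<\eta\ell(y)$, we are done. If not, then
$$|\nabla F_1(p)-\mathbf e|\le C_0A|p-y|+\ell(y)\le(C_0A+1/\eta)\,d_j(p).\qquad∎$$

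**Lemma 8.** *For a definable family of $C^1$ maps $\varphi:J\to\mathbb R^m$ on bounded open intervals, there is $\Lambda\ge1$ such that no member satisfies $|J|\,|\varphi'|>\Lambda|\varphi|$ throughout $J$.*

*Proof.* Otherwise, choose such a member definably for every $\Lambda$. By cell decomposition, we can choose definably a subinterval $J'$ of length at least $|J|/N$, and a coordinate $\varphi_i$, such that $\varphi_i\neq0$ and $|\varphi_i'|\ge|\varphi'|/\sqrt m$ on $J'$. Here $N$ is independent of $\Lambda$.

On $J'$ we have $|\varphi_i'/\varphi_i|>\Lambda/(\sqrt m|J|)$. At the two points trisecting $J'$, the ratio of the larger value of $|\varphi_i|$ to the smaller is therefore at least $\exp(\Lambda/(3N\sqrt m))$. This ratio is a definable function of $\Lambda$, contradicting polynomial boundedness. ∎

The next lemma says, roughly, that at all but boundedly many scales a nearby point at a higher level must lie in a direction of positive $g$-slope.

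**Lemma 9.** *For every $B'>0$ there are $\theta\in(0,1]$ and $N$ with the following property. Let $h_*\in\mathbb R^{n+1}$, $c\in(0,1]$ and $\lambda>0$. Let $\Sigma$ be the set of $s\in(0,1)$ for which some $y=(h,u)\in X$ satisfies*
$$r(y)=(1-s)c,\quad\ell(y)\ge\lambda,\quad|h-h_*|\le s\big(B'\lambda+\theta\ell(y)\big),\quad g(y)\cdot(h_*-h)\le s/2. \tag{6}$$
*Then $\Sigma$ contains no points $s_1,\dots,s_N$ with $s_{i+1}\le s_i/2$ for all $i<N$.*

*Proof.* Treat $h_*,c,\lambda$ and also $\theta$ as parameters. Choose $y(s)$ satisfying (6) definably, and put $\varphi(s)=(h(s)-h_*)/s$. Partition $\Sigma$ into a uniformly bounded number of points and open intervals such that on each interval:

* $y(s)$ is $C^1$ and stays in one stratum;
* each coordinate of $\varphi$ is monotone;
* either $|\varphi|\le2B'\lambda$ throughout, or $|\varphi|>2B'\lambda$ throughout.

It suffices to bound the ratio of the endpoints of each interval. By (4), $g\cdot h'=u'=-1/(1-s)\le-1$. Hence
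$$g\cdot s^2\varphi'=s\,g\cdot h'+g\cdot(h_*-h)\le-s/2,$$
and so $s|\varphi'|\ge\ell/2\ge\lambda/2$.

On an interval where $|\varphi|\le2B'\lambda$, the curve $\varphi$ has length at most $4(n+1)B'\lambda$. Thus $\int ds/s\le8(n+1)B'$ over that interval.

On an interval where $|\varphi|>2B'\lambda$, (6) gives $\theta\ell>|\varphi|/2$, so $s|\varphi'|>|\varphi|/(4\theta)$. Let $\Lambda$ be given by Lemma 8 for the family of all restrictions of $\varphi$ to subintervals, over all parameter values. Take $\theta=1/(8\Lambda)$. Then such an interval cannot contain an interval $(s,2s)$. ∎

## 4. Approximate trajectories

Let $0<\delta\le1$. A *$\delta$-trajectory* consists of a continuous curve $x(t)\in K$ on a compact time interval, together with piecewise constant functions $\bar x(t)\in K$ and $v(t)\in D(\bar x(t))$, such that $|x(t)-\bar x(t)|\le\delta$. Its points, diameter and $f$-values are those of $x(t)$.

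The trajectory *obeys* a $C^{1,1}$ function $H$ if
$$\Big|H(x(t'))-H(x(t))+\int_t^{t'}\nabla H(\bar x)\cdot v\Big|\le\delta+\big(G^2+\delta\operatorname{Lip}\nabla H\big)(t'-t) \tag{7}$$
whenever $t\le t'$, $G:=\sup_{[t,t']}|\nabla H(\bar x)|\le1$, and $\operatorname{Lip}\nabla H\le1/\delta$.

This is a quantitative form of the closed-measure condition of [4]. It passes to subarcs. It is also preserved if we reverse time and replace $(f,D,v)$ by $(-f,-D,-v)$.

To handle noise later, we will use only polynomially many functions $H$. Let $\mathcal H^0_\delta$ consist of the functions $\frac{\delta}{C_1\rho}\Phi_i^{\rho,c}$, where $i\le n$, $c\in\delta\mathbb Z\cap[0,1]$, and $\rho\in[\delta,1]$ is a power of $2$. It has at most $C\delta^{-2}$ members.

**Lemma 10 (speed limit).** *Let $r\le1/2$, $\delta\le sr$ and $\delta\le\rho\le s\le1$. Suppose a $\delta$-trajectory of duration $T$ obeys $\mathcal H_\delta^0$, and that along it $0\le f\le2r$ and $\operatorname{osc}f\le2sr$. Then its diameter is at most $C_2(\rho+srT/\rho)$.*

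*Proof.* Choose an allowed $c\le2r$ within $\delta$ of the initial value of $f$, and an allowed $\rho'\in[\rho,2\rho]$. For $\Phi=\Phi^{\rho',c}$ we have $|D\Phi(\bar x)v|\le Csr/\rho$, since $r\le sr/\rho$. By (7), each $\Phi_i$ varies by at most $C(\rho+(sr+\delta)T/\rho)$. Finally, $|\Phi-\mathrm{id}|\le2C_1\rho$. ∎

**Lemma 11 (motion near a regular point).** *There are $B\ge16$, $r_1\in(0,1/2]$, and for each $A\ge1$ a number $\sigma_A\in(0,1/8]$, with the following properties. Let $y=(h,u)$ be $A$-regular, with $r=r(y)\le r_1$, $\ell=\ell(y)$ and $g=g(y)$.*

*(a) We have (5) and $\ell\le1/4$. If some $x\in K$ satisfies $|x-h|\le\sigma_A\ell$ and $|f(x)-r|\le\sigma_Ar$, then $\ell\ge r/(4L)$.*

*(b) There is a function $H_y$, depending only on $y$ and $A$, for which the following holds. Let $0<s\le\sigma\le\sigma_A$ and $\delta\le\sigma_Asr$. Let $\Gamma$ be a $\delta$-trajectory that obeys $\mathcal H^0_\delta$ and $H_y$, passes within $\sigma\ell$ of $h$, and satisfies $|f-r|\le\sigma r$. Then every subarc $\Gamma'$ with $\operatorname{osc}f\le2sr$ satisfies*
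$$\operatorname{duration}\Gamma'\le Bs\ell^2/r,\qquad\operatorname{diam}\Gamma'\le Bs\ell,\qquad g\cdot(x(t')-x(t))\le s/100\quad(t\le t').$$

*Proof.* Choose $B\ge16$ with $B>4+16C_2\sqrt B$. Then choose $r_1$ so that (5) holds and $\sqrt B\,\ell\le1$. We take $\sigma_A$ small enough, in terms of $A$ and the fixed constants, for the inequalities below.

Let $F$ witness regularity, and put $H(x)=F(x,0,u)$. Write $g_x$ for the first $n$ coordinates of $g$. The Lipschitz bound on $\nabla F$ and Lemma 4(d) give
$$|\nabla H(x)-\ell^2g_x|\le A|x-h|,\qquad \nabla H(x)\cdot v\ge r(1-\ell^2-A|x-h|)-CA|f(x)-r| \tag{8}$$
for $x\in K$ and $v\in D(x)$. Hence
$$|\nabla H(x)|\le2\ell,\qquad\nabla H(x)\cdot v\ge r/2 \tag{9}$$
whenever $|x-h|\le(2B+2)\sigma_A\ell$ and $|f(x)-r|\le2\sigma_Ar$. Since $|v|\le L$, this proves (a).

For (b), put $\mu=r/(32L\ell^2)$ and $H_y=\mu H$. By (a), we have $2\mu\ell\le1$, $\mu A\le1/\delta$ and $\delta\le s\ell$. Put $T_0=Bs\ell^2/r$.

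First suppose that $\Gamma'$ passes within $(B+1)\sigma\ell$ of $h$ and has duration $T\le T_0$. Lemma 10 with $\rho=\sqrt B\,s\ell$ gives
$$\operatorname{diam}\Gamma'\le2C_2\sqrt B\,s\ell\le Bs\ell.$$
Thus (9) holds at all points $\bar x(t)$ of $\Gamma'$. Since $4\mu\ell^2\le r/8$, $\delta A\le r/8$ and $\delta/\mu\le s\ell^2/200$, inequality (7) for $H_y$ gives
$$H(x(t'))-H(x(t))\le s\ell^2/200-r(t'-t)/4. \tag{10}$$
By the first bound in (8), the left side is at least $-2\ell\operatorname{diam}\Gamma'$. Hence
$$T\le(4+16C_2\sqrt B)s\ell^2/r<T_0.$$
The assumption $T\le T_0$ is therefore unnecessary: a longer arc would contain a subarc of duration exactly $T_0$ through the same point near $h$.

Apply this first to $\Gamma$ itself, with $s=\sigma$. It follows that all of $\Gamma$ lies within $(B+1)\sigma\ell$ of $h$, so the argument applies to every $\Gamma'$. Finally, (8) and (10) give
$$\ell^2g\cdot(x(t')-x(t))\le s\ell^2/200+A(B+1)\sigma\ell\cdot Bs\ell\le s\ell^2/100.\qquad∎$$

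**Anchors.** Fix a $\delta$-net in $K$ with at most $C\delta^{-n}$ points. For $x\in K$, let $\hat x$ be a nearest net point. An *$(A,\eta)$-anchor* of $x$ is an $A$-regular point $y$ with $|p(\hat x)-y|<\eta\ell(y)$.

For each net point that has an anchor with $r(y)\le r_1$, fix one such anchor and always use that one. Let $\mathcal H_\delta(A,\eta)$ be the set of the corresponding functions $H_y$. It has at most $C\delta^{-n}$ members.

Suppose that $\eta\le\sigma_A$, that $0<f(x)\le r_1/4$, and that $\delta/f(x)$ is small enough in terms of $\eta$ and $L$. Then an anchor $y=(h,u)$ of $x$ satisfies
$$r(y)\le r_1,\qquad|x-h|\le2\eta\ell(y),\qquad|f(x)-r(y)|\le2\eta r(y). \tag{11}$$
Indeed, $r(y)\le2f(\hat x)\le r_1$, so $\ell(y)\le1/4$. The last two bounds then hold at $\hat x$ with $\eta$ in place of $2\eta$. Lemma 11(a) gives $\ell(y)\ge r(y)/(4L)$, which absorbs the rounding error.

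**Proposition 12 (no climbing).** *For each $\omega\in(0,1/2]$ there are $M_\omega$ and, for each $\delta$, a family of at most $M_\omega\delta^{-n-2}$ functions with the following property. If $M_\omega\delta\le c\le r_1/4$, no $\delta$-trajectory obeying the family goes from $\{f\le(1-\omega)c\}$ to $\{f\ge c\}$.*

*Proof.* Take $\theta,N$ from Lemma 9 with $B'=3B$. Starting from $A_0=1$ and $\omega_0=\omega$, define for $j=0,\dots,n+1$
$$\sigma^{(j)}=\min\{\omega_j,\sigma_{C_0A_j}\},\qquad\omega_{j+1}=\tfrac12\,8^{-N}\sigma^{(j)},$$
$$\eta_j=\tfrac{\theta}{100}\,8^{-N}\sigma^{(j)},\qquad A_{j+1}=C_0A_j+1/\eta_j.$$
The family is the union of $\mathcal H_\delta^0$ and the sets $\mathcal H_\delta(C_0A_j,\eta_j)$. Choose $M_\omega$ last, so large that the smallness conditions on $\delta$ in (11) and Lemma 11 hold in each use below.

An *$\omega'$-ascent with top $c'$* is an arc that starts at level $(1-\omega')c'$, ends at level $c'$, and stays between these levels. A trajectory violating the proposition contains an $\omega$-ascent. We prove by induction that this ascent contains an $\omega_j$-ascent on which every point $p(\hat x(t))$ is $(j,A_j)$-good. This holds for $j=0$ and is impossible for $j=n+2$.

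Suppose we have such an ascent at stage $j$. Rename its top $c$, and let $x_*$ be its endpoint. Write $\sigma=\sigma^{(j)}$, $\eta=\eta_j$, and $s_i=8^{-i}\sigma$ for $1\le i\le N$.

Let $\Gamma_i$ be the final subarc starting at the last visit to level $(1-s_i)c$. The part of $\Gamma_i$ up to its first visit to level $(1-s_i/2)c$ contains an $\omega_{j+1}$-ascent.

If the induction step fails, Lemma 7 gives in each of these parts a point $x^i$ with a $(C_0A_j,\eta)$-anchor $y_i=(h_i,u_i)$. By (11),
$$r(y_i)=(1-s_i')c\qquad\text{with}\qquad0.4s_i\le s_i'\le1.1s_i.$$
In particular $s'_{i+1}\le s_i'/2$. Put $\lambda=\min_i\ell(y_i)$.

Lemma 11(b) applies to *each* of the $N$ anchors, with $\Gamma=\Gamma_1$, $\Gamma'=\Gamma_i$ and $s=s_i$. Using first an anchor with minimal $\ell$, and then $y_i$, we obtain
$$|x_*-x^i|\le Bs_i\lambda,\qquad g(y_i)\cdot(x_*-x^i)\le s_i/100.$$
By (11) and (4), it follows that
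$$|h_i-x_*|\le Bs_i\lambda+2\eta\ell(y_i)\le s_i'\big(3B\lambda+\theta\ell(y_i)\big),$$
$$g(y_i)\cdot(x_*-h_i)\le s_i/100+2\eta\le s_i'/2.$$
Thus all the $s_i'$ belong to the set $\Sigma$ of Lemma 9 with $h_*=x_*$, a contradiction. ∎

**Proposition 13.** *There are $r_0,M>0$ and families $\mathcal H_\delta$ of at most $M\delta^{-n-2}$ functions such that, for $M\delta\le r\le r_0$, every $\delta$-trajectory obeying $\mathcal H_\delta$ has these properties.*

*(a) It does not go from $\{f\le r/2\}$ to $\{f\ge r\}$.*

*(b) If it starts in $\{f\le r_0\}$ and has duration at least $Mr^{\gamma-1}$, it visits $\{f\le r\}$.*

*Proof.* This time put $A_0=1$, $\eta_j=\sigma_{C_0A_j}/20$ and $A_{j+1}=C_0A_j+1/\eta_j$. Let $\omega=\frac12\min_{j\le n+1}\sigma_{C_0A_j}$ and $r_0=r_1/8$. Let $\mathcal H_\delta$ consist of the sets $\mathcal H_\delta(C_0A_j,\eta_j)$ and the family from Proposition 12 for this $\omega$. Then (a) holds for large $M$.

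Consider a trajectory starting at $x$ with $r\le f(x)\le r_0$. By repeated use of Lemma 7, $x$ has a $(C_0A_j,\eta_j)$-anchor $y$ for some $j$. With $\sigma=\sigma_{C_0A_j}$, (11) gives $|f(x)-r(y)|\le\sigma r(y)/10$.

By Lemma 11(b) and (5), the trajectory cannot stay between the levels $(1\pm\sigma)r(y)$ for longer than $Cf(x)^{\gamma-1}$. Proposition 12 prevents it from reaching the upper level. The lower level is at most $(1-\omega)f(x)$. Repeat this argument and sum the resulting geometric series to obtain (b). ∎

## 5. Proof of the convergence theorems

A bounded sequence lies in a ball of integer radius. We may therefore fix $K$ and work on the event that all $x_k$ lie in $K$.

Interpolate affinely, with $x(t_k)=x_k$. Put $\bar x(t)=x_k$ and $v(t)=v_k$ on $[t_k,t_{k+1})$.

**Lemma 14.** *Assume (D), (B) or (M). Let $\mathcal H_\delta$ be deterministic families of $O(\delta^{-n-2})$ functions. There is $M'$ such that, almost surely on the above event, the following holds for all large $m$. With $\delta=M'\delta_m$, every compact arc of the interpolation after time $t_m$ is a $\delta$-trajectory obeying $\mathcal H_\delta$.*

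*Proof.* First consider (B) and (M). Let $b\ge1$ bound $b(\cdot)$ on $K$; constants may now depend on $b$. Put $\Delta_k=\delta_k/\log k$. This sequence is nonincreasing, and $\varepsilon_k\le\Delta_k$ for large $k$. Define
$$\zeta_k=\varepsilon_k\xi_k\,\mathbf 1\{x_k\in K,\ \varepsilon_k|\xi_k|\le b\Delta_k\}.$$

In case (B), the size truncation never acts. In case (M), it acts with probability at most $(\varepsilon_k/\Delta_k)^\nu$, and
$$|\mathbb E[\zeta_k|\mathcal F_k]|\le b\Delta_k(\varepsilon_k/\Delta_k)^\nu.$$
In both cases, therefore, $\zeta_k=\varepsilon_k\xi_k$ eventually on our event, and $\sum_{k\ge m}|\mathbb E[\zeta_k|\mathcal F_k]|\le\delta_m$ for large $m$. Also $\mathbb E[|\zeta_k|^2|\mathcal F_k]\le b^2\varepsilon_k^2$.

Suppose $U_k$ is $\mathcal F_{k+1}$-measurable and $|U_k|\le1$. The inequality $e^U\le1+U+U^2$ and the maximal inequality for nonnegative supermartingales give
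$$\mathbb P\Big(\sup_l\sum_{i\le k<l}\big(U_k-\mathbb E[U_k+U_k^2|\mathcal F_k]\big)\ge(2n+7)\log i\Big)\le i^{-2n-7}.$$
For large $m$, each $i\ge m$ and each $H\in\mathcal H_{M'\delta_m}$, apply this to
$$U_k=\pm\frac{w_k\cdot\zeta_k}{b^2\Delta_i}\quad\text{and}\quad U_k=\frac{|\zeta_k|^2}{b^2\Delta_i^2},\qquad\text{where } w_k=\nabla H(x_k)\mathbf 1\{|\nabla H(x_k)|\le1\}.$$
Since $\delta_m\ge m^{-2}$, there are $O(i^{2n+5})$ choices for each $i$. By Borel–Cantelli, almost surely, for all large $m$, all such $H$ and all $l>i\ge m$,
$$\Big|\sum_{i\le k<l}w_k\cdot\zeta_k\Big|\le C\delta_m+\sum_{i\le k<l}\varepsilon_k|w_k|^2,\qquad\sum_{i\le k<l}|\zeta_k|^2\le C\delta_m(t_l-t_i+\delta_m). \tag{12}$$
Here $C$ does not depend on $M'$. In case (D), (12) holds with $\zeta_k=0$.

In all cases $|x_{k+1}-x_k|\le C\delta_m$ for $k\ge m$, and Taylor's formula gives
$$\big|H(x_{k+1})-H(x_k)+\nabla H(x_k)\cdot(\varepsilon_kv_k+\zeta_k)\big|\le\operatorname{Lip}\nabla H\,(L^2\varepsilon_k^2+|\zeta_k|^2).$$
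Assume $G\le1$ and $\operatorname{Lip}\nabla H\le1/\delta$. Sum over the complete steps in $[t,t']$ and use (12). The at most two incomplete steps contribute $C\delta_m$. The left side of (7) is thus at most
$$C\delta_m+(G^2+C\delta_m\operatorname{Lip}\nabla H)(t'-t).$$
Take $M'\ge\max\{C,1\}$. ∎

### Proof of Theorem 3

**Step 1: the values converge.** For $c\in\mathbb R$, let $r_0(c)$ be the constant of Proposition 13 for $(f-c,D)$, and put $I_c=(c,c+r_0(c))$.

The set $E_0=\mathbb R\setminus\bigcup_cI_c$ is countable, because the intervals $I_c$ with $c\in E_0$ are disjoint. Choose a countable set $E\supset E_0\cup\mathbb Q$ with $\bigcup_{c\in E}I_c=\mathbb R\setminus E_0$. Almost surely, Lemma 14 holds simultaneously for the families attached to $(f-c,D)$ and $(c-f,-D)$, for all $c\in E$.

If $\liminf f(x_k)<\limsup f(x_k)$, choose a rational $c$ strictly between them. Proposition 13(a) for $f-c$, with a small fixed $r$, gives a contradiction. Hence $f(x_k)\to f_*$ for some $f_*$.

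By Proposition 13(b), $f_*\notin I_c$ for every $c\in E$. Thus $f_*\in E_0\subset E$, and we may use the families attached to $f_*$. Subtract this constant, so that $f_*=0$.

**Step 2: the rate.** Let $k$ be large, $m=m(k)$ and $\delta=M'\delta_m$. Then $t_k-t_m\ge t_k/2$. Put
$$r=\max\{M\delta,\ (2M/t_k)^{1/(1-\gamma)}\}.$$
By Proposition 13(b), the curve visits $\{f\le r\}$ during $[t_m,t_k]$. By part (a), $f(x_k)<2r$.

For the lower bound, suppose $f(x_k)\le-C\delta$ with $C$ large. Since $f(x(t))\to0$, the time-reversed curve takes $-f$ from below $C\delta/2$ to at least $C\delta$. This contradicts Proposition 13(a) for $(-f,-D)$. We have proved (2), with $1+\beta=1/(1-\gamma)$.

**Step 3: the iterates converge.** Assume $\sum\varepsilon_k\delta_k<\infty$. Then also $\sum\varepsilon_k^2<\infty$.

Let $\delta(t)=\delta_k$ on $[t_k,t_{k+1})$. This function is integrable. For large $k$, we have $\delta_{m(k)}=\delta(t_k/2)\le\delta(t/3)$ on that interval. So (2) gives
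$$\sum_k\varepsilon_k|f(x_k)|<\infty.$$

Fix a rational $\rho\in(0,1]$, and let $\Phi=\Phi^{\rho,0}$ be the map from Corollary 6(b). Then
$$\Phi(x_{k+1})-\Phi(x_k)=-\varepsilon_kD\Phi(x_k)\xi_k+O\Big(\frac{\varepsilon_k|f(x_k)|+\varepsilon_k^2(1+|\xi_k|^2)}{\rho}\Big).$$
After multiplication by $\mathbf 1\{x_k\in K\}$, the first terms on the right are the increments of an $L^2$-bounded martingale, and $\sum\varepsilon_k^2|\xi_k|^2$ has finite expectation. Only countably many maps $\Phi$ can occur, since $f_*\in E$. Hence, almost surely, $\Phi(x_k)$ converges for every rational $\rho$.

As $|\Phi-\mathrm{id}|\le C_1\rho$, the limit set of $(x_k)$ has diameter at most $2C_1\rho$ for every such $\rho$. Therefore $x_k$ converges to a point $x_\infty$.

Finally, $\sum\varepsilon_k\xi_k$ converges, so $\sum\varepsilon_kv_k$ converges too. Since $\sum\varepsilon_k=\infty$, the weighted averages of the $v_k$ tend to $0$. Local boundedness and the closed graph of $D$ give $0\in\operatorname{conv}D(x_\infty)$. ∎

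### Proof of Theorems 1(a), 2(a) and 2(b)

For Theorem 1(a), take $\delta_k=\varepsilon_k$.

For Theorem 2(a), take $\delta_k=k^{-2}+\sup_{i\ge k}\varepsilon_i\log i$. Monotonicity and square summability give $\varepsilon_i=O(i^{-1/2})$. Separating $i\le k^4$ from $i>k^4$, we get $\delta_k\le4\varepsilon_k\log k+O(k^{-2}\log k)$. Thus $\sum\varepsilon_k\delta_k<\infty$.

For Theorem 2(b), take $\delta_k=k^{-a}$ with $1-\alpha<a<\alpha-1/\nu$. ∎

## 6. Sharpness

### Proof of Theorem 1(b)

Stay at the origin, using the subgradient $0$, until $\varepsilon_k\le1/4$.

Suppose $x_k=(s,0,0)$ with $|s|\le1$. Since $\varepsilon_{k+1}\le\varepsilon_k$, the vector $(0,-(2+s)\varepsilon_{k+1}/\varepsilon_k,0)$ is a subgradient there. It leads to $(s,y,0)$ with $y=(2+s)\varepsilon_{k+1}$. The subgradient $(y,2+s,0)$ then leads to
$$x_{k+2}=\big(s-(2+s)\varepsilon_{k+1}^2,\,0,\,0\big).$$
Using $z$ in place of $y$ instead increases $s$ by $(2-s)\varepsilon_{k+1}^2$.

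By monotonicity, the sum of $\varepsilon_k^2$ over every second index diverges. We can therefore drive $s$ alternately below $-1/2$ and above $1/2$ forever, while keeping $|s|\le1$. ∎

### Proof of Theorem 2(c)

The mechanism is that bounded noise can cross barriers of height of order $\varepsilon_k\log k$. The noise we construct depends on the past of the sequence.

**The function.** Let $\psi_s:\mathbb R\to\mathbb R$ be the continuous function that

* equals $-1$ on $[-1,1]$, $2+s$ on $[2,4]$, and $2-s$ on $[-4,-2]$;
* is affine on $[1,2]$ and on $[-2,-1]$;
* has slope $\operatorname{sign}t$ for $|t|>4$.

Write $q=w^2$. Put $f(s,w,y)=q\,\psi_s(y/q)$ for $w\ne0$, and $f(s,0,y)=|y|$. This function is semialgebraic and locally Lipschitz. For $|s|\le1$, its subgradients satisfy
$$|v_s|\le q,\qquad|v_w|\le C|w|,\qquad|v_y|\le4.$$
Use any Borel selection of subgradients.

**The noise.** The noise is either *off*, meaning $\xi_k=0$, or *on*, meaning $\xi_k=(0,0,\pm200)$ with independent fair signs. Start at $(0,k_0^{-1/4},0)$, with $k_0$ large.

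We proceed in rounds. A round starts at an index $k$ at which
$$|s|\le3/4,\qquad 1/2\le q\sqrt k\le2,\qquad|y|\le4q. \tag{13}$$
If $q\sqrt k<1$, its target is $a=0$. Otherwise its target is $a=3$ or $a=-3$, according to whether we currently wish to decrease or increase $s$. We reverse this wish each time $s$ passes $-1/2$ or $1/2$, respectively.

Keep the noise on until $|y/q-a|\le1/10$. If this search takes more than $k^{1/4}$ steps, declare failure and turn the noise off forever. Otherwise, keep the noise off until a further time $1/100$ has elapsed, and end the round.

A round takes $O(\sqrt k\log k)$ steps, so the step size changes only by a factor $1+o(1)$ within it. During the search, $q$ changes by a factor $1+o(1)$, and $s$ changes by $o(q)$.

**Failure is unlikely.** Let $q_0$ be the value of $q$ at the start of the round. Suppose $|y|\le5q_0$. The target window is then at distance at most $17\varepsilon_k\log k$, and it is much wider than one step. A run of $\lceil18\log k/196\rceil$ favourable signs reaches it. Such a run has probability at least $k^{-1/10}$.

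While $|y|>5q_0$, the process $|y|$ has drift $-(1+o(1))\varepsilon_k$ and increments $O(\varepsilon_k)$. By the Azuma–Hoeffding inequality, the probability that some such excursion during the search lasts more than $\log^2k$ steps is at most $k^{1/4}e^{-c\log^2k}$, for a constant $c>0$.

If there is no such long excursion, the search allows at least $k^{1/5}$ successive attempts at a favourable run. The conditional probability of failure in the round is therefore at most
$$k^{1/4}e^{-c\log^2k}+e^{-k^{1/10}}\le k^{-2}.$$
Rounds start at distinct indices. So with probability at least $1-\sum_{k\ge k_0}k^{-2}>0$, no round fails.

**Without failure, the sequence does not converge.** Consider the part of a round with the noise off.

* If $a=0$, then $f=-q$ there. The coordinates $s,y$ are constant, and $q$ is multiplied by $e^{0.04}+o(1)$.
* If $a=\pm3$, then $f=(2\pm s)q$ there. The coordinate $y$ is constant, and $q$ is multiplied by a factor in $[e^{-0.12},e^{-0.04}]$. The point stays on the same plateau, since $3.1e^{0.12}<4$. The coordinate $s$ moves in the desired direction by an amount comparable to $k^{-1/2}$.

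Thus (13) is preserved, the sequence is bounded, and at most $20$ consecutive rounds have target $0$.

Each round lasts a time $1/100+o(1)$. The sum of $k^{-1/2}$ over the starting indices of the rounds is therefore comparable to
$$\sum_k\varepsilon_kk^{-1/2}=\sum_k\frac1{k\log k}=\infty.$$
Hence $s$ passes both $-1/2$ and $1/2$ infinitely often. ∎
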